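\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathbf G}
\newcommand{\kk}{\mathbf k}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}
\title{Stability of the 3G inequality and sublinear elliptic PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that quasi-metric modifiability of a Green kernel, that is, the generalized 3G inequality, depends only on the energy space. Suppose it holds for one symmetric elliptic operator on a manifold, with energy space $H$. Let $L$ be a second order elliptic operator in divergence form which is an isomorphism of $H$ onto $H^*$ with positive inverse. Then the modified Green kernel of $L$ is quasi-symmetric and quasi-metric. No doubling or curvature condition is imposed on the manifold. The operator $L$ need not be symmetric or coercive, and its lower order terms may be of critical size and of either sign.

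We obtain matching bilateral estimates of the Green function, a boundary Harnack inequality, invariance of the Martin boundary, and a Littman--Stampacchia--Weinberger theorem on every manifold with a quasi-metric Green function. As an application, the sublinear Schur lemma and the bilateral estimates for $Lu=\sigma u^q+\omega$, $0<q<1$, hold for all these operators.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a connected noncompact Riemannian manifold without boundary, of dimension $n\ge2$. It need not be complete, so domains in $\R^n$ are included. We consider operators
\begin{equation}\label{L}
Lu=-\operatorname{div}(A\nabla u+ub)+c\cdot\nabla u+Vu
\end{equation}
with real, measurable, locally bounded coefficients and locally uniformly elliptic $A$. The bilinear form of $L$ is
\[
a(u,v)=\int_\Omega(A\nabla u\cdot\nabla v+u\,b\cdot\nabla v+v\,c\cdot\nabla u+Vuv)\,dx .
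\]
If $L$ has a minimal positive Green function $G$, we write $\G\nu(x)=\int G(x,y)\,d\nu(y)$ and $\G^*\nu(y)=\int G(x,y)\,d\nu(x)$ for $\nu$ in the class $\mathcal M^+(\Omega)$ of positive Radon measures.

A symmetric kernel $G$ is \emph{quasi-metric} with constant $\kappa$ if $d=1/G$ satisfies $d(x,y)\le\kappa[d(x,z)+d(z,y)]$. It is \emph{quasi-metrically modifiable} if $G(x,y)/(m(x)m(y))$ is quasi-metric for some function $m>0$. For Green functions the latter property is equivalent (see Sec.~\ref{sec-back}) to the \emph{generalized 3G inequality}
\begin{equation}\label{3G}
\frac1{G(x,y)G(z,w)}\le\kappa\left[\frac1{G(x,z)G(y,w)}+\frac1{G(y,z)G(x,w)}\right],
\end{equation}
for some $\kappa\ge1$ and all distinct $x,y,z,w\in\Omega$.

This hypothesis underlies the sharp theory of the equation $Lu=\sigma u^q+\omega$ with arbitrary measures $\sigma,\omega$. It was used by Kalton and Verbitsky \cite{KV} for $q>1$, and by Frazier, Nazarov and Verbitsky \cite{FNV} for $q=1$. For $0<q<1$, Quinn and Verbitsky \cite{QV} used it to localize their sublinear Schur lemma, and Verbitsky \cite{V1} used it to obtain bilateral estimates of solutions. It is usually verified through a boundary Harnack principle, proved separately for each class of domains and operators.

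The purpose of this paper is to show that it is enough to verify \eqref{3G} for one operator. Fix a \emph{reference operator} $L_0$ of the form \eqref{L} which is symmetric ($A_0=A_0^T$, $b_0=c_0$) and has a minimal positive Green function $G_0$. Its \emph{energy space} $H$ is the completion of $C_c^\infty(\Omega)$ in the norm $\|u\|_H=a_0(u,u)^{1/2}$. We call $L$ \emph{admissible}, with constant $\Lambda\ge1$, if the following conditions hold.
\begin{enumerate}
\item[(A1)] $A\xi\cdot\xi\ge\Lambda^{-1}A_0\xi\cdot\xi$ a.e., for all tangent vectors $\xi$.
\item[(A2)] $|a(u,v)|\le\Lambda\|u\|_H\|v\|_H$ for $u,v\in C_c^\infty(\Omega)$.
\item[(A3)] $L\colon H\to H^*$ is invertible, $\|L^{-1}\|\le\Lambda$, and $L^{-1}\rho\ge0$ for $0\le\rho\in C_c^\infty(\Omega)$.
\end{enumerate}
In particular, $L$ is admissible under the hypotheses of the Lax--Milgram lemma, namely (A2) and
\begin{equation}\label{coercive}
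a(u,u)\ge\Lambda^{-1}\|u\|_H^2,\qquad u\in C_c^\infty(\Omega).
\end{equation}
An admissible operator has a minimal positive Green function $G$, which is the kernel of $L^{-1}$. Both facts are proved in Sec.~\ref{sec-forms}. A constant is called \emph{structural} if it depends only on $\kappa$ and $\Lambda$. Thus it does not depend on $\Omega$, on $n$, or on local bounds for the coefficients.

\begin{theorem}\label{main}
Suppose $G_0$ satisfies \eqref{3G} and $L$ is admissible. Then for every $w\in\Omega$ the kernel
\begin{equation}\label{naim}
K(x,y)=\frac{G(x,y)}{G(x,w)\,G(w,y)},\qquad x,y\in\Omega\setminus\{w\},
\end{equation}
satisfies, with a structural constant $C$,
\begin{equation}\label{qm}
K(x,y)\le C\,K(y,x),\qquad \frac1{K(x,y)}\le C\left[\frac1{K(x,z)}+\frac1{K(z,y)}\right].
\end{equation}
In particular, if two symmetric operators have comparable quadratic forms and one has a quasi-metrically modifiable Green function, then so does the other.
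\end{theorem}

In general $G$ and $G_0$ are not comparable, as the Hardy potential shows. However, their ratio can be computed from one solution of $L$ and one solution of the adjoint $L^*$. Fix $w$, let $m=G_0(\cdot,w)$, and put
\begin{equation}\label{def-d}
k_x(y)=k(x,y)=\frac{G_0(x,y)}{m(x)m(y)},\qquad d=\frac1k,\qquad B(x,r)=\{y\colon d(x,y)<r\}.
\end{equation}
We will see that
\begin{equation}\label{def-mu}
d\mu_{x,r}=r\,\mathbf 1_{\{r/2<d(x,\cdot)<r\}}\;m^2A_0\nabla k_x\cdot\nabla k_x\,dy
\end{equation}
is a probability measure. Let $\av u_{x,r}=\exp\int\log u\,d\mu_{x,r}$ be the corresponding geometric mean.

\begin{theorem}\label{green}
Let $L$ be admissible. The following estimates hold with structural constants.
\begin{enumerate}
\item Suppose $G_0$ satisfies \eqref{3G}. Let $h=G(\cdot,w)/m$ and $h^*=G(w,\cdot)/m$. Then, for distinct $x,y\in\Omega\setminus\{w\}$,
\begin{equation}\label{bilateral}
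G(x,y)\approx G_0(x,y)\,\frac{h(x)\,h^*(y)}{\av h_{x,r}\,\av{h^*}_{x,r}},\qquad r=d(x,y).
\end{equation}
\item Suppose $G_0$ is quasi-metric with constant $\kappa$, and $L_01=L1=L^*1=0$. Then $G\approx G_0$.
\end{enumerate}
\end{theorem}

For $\Omega=\R^n$ and $L=-\operatorname{div}A\nabla$ with $A$ symmetric, statement (2) is the theorem of Littman, Stampacchia and Weinberger \cite{LSW}. On manifolds it shows that the class with quasi-metric Green function, studied in \cite{GSV}, is closed under bi-Lipschitz changes of the metric, and that such a change alters $G$ by a bounded factor.

\begin{theorem}\label{martin}
Suppose $G_0$ satisfies \eqref{3G} and $L$ is admissible.
\begin{enumerate}
\item If $\nu\in\mathcal M^+(\Omega)$ and $\nu(B(x,2\kappa r))=0$, then, with structural constants,
\[
\frac{\G\nu(y)}{G(y,w)}\approx\frac{\G\nu(x)}{G(x,w)},\qquad y\in B(x,r).
\]
\item The Martin compactifications of $\Omega$ for $L$, $L^*$ and $L_0$ coincide, and all their boundary points are minimal.
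\end{enumerate}
\end{theorem}

The balls $B(x,r)$ may reach the boundary of $\Omega$, so (1) is a scale invariant boundary Harnack inequality. Some hypothesis on $G_0$ is needed in (2), since Lyons \cite{Ly} showed that the Liouville property is not preserved by bi-Lipschitz changes of the metric.

Inequality \eqref{3G} is known for the Laplacian in bounded uniform domains of $\R^n$, $n\ge3$ (\cite{Ai}, \cite{Ha}), and on non-parabolic manifolds with volume doubling and the Poincar\'e inequality (see \cite{GSV}). For more general operators, earlier results of the above kind use either the geometry of $\Omega$ or structural conditions on the coefficients. Measurable leading coefficients in Lipschitz domains were treated in \cite{CFMS}, and weakly coercive operators with bounded coefficients on negatively curved manifolds by Ancona \cite{An}. Kato class drifts were treated in \cite{KSo}, non-symmetric forms on inner uniform domains in \cite{LS}, antisymmetric parts in BMO in \cite{LP}, and coefficients in critical Lebesgue and Lorentz spaces, under sign conditions, in \cite{KS}, \cite{Sa}. Recently Mayboroda and Pacati \cite{MP} obtained Green function estimates and the boundary comparison principle for divergence free form bounded drifts in one-sided chord-arc domains. Perturbations by potentials are studied in \cite{FNV} and \cite{GP}. Several of these papers allow coefficients that are not locally bounded. For such coefficients our results are a priori estimates, and we do not discuss the passage to the limit.

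The closest general result is the stability of the elliptic Harnack inequality, due to Barlow and Murugan \cite{BM1} and Barlow, Chen and Murugan \cite{BCM}, together with the boundary Harnack principles derived from it in \cite{BM2}, \cite{Ch}. That theory concerns symmetric forms with no lower order terms on metric doubling spaces, and its boundary part concerns uniform or inner uniform domains. None of these assumptions is made here. The quasi-metric $d$ fails to be doubling already for the Laplacian in the unit disc.

We now turn to the sublinear equation
\begin{equation}\label{sub}
u=\G(u^q\sigma)+\G\omega,\qquad 0<u<\infty\quad\sigma\text{-a.e.},
\end{equation}
where $0<q<1$, $\sigma,\omega\in\mathcal M^+(\Omega)$ and $\sigma\neq0$. Fix $0\le\rho_0\in C_c^\infty(\Omega)$, $\rho_0\ne0$, and put $g=\G\rho_0$, $g^*=\G^*\rho_0$. For a Borel set $E$, let $\varkappa(E)$ be the least constant in the $(1,q)$-inequality
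\[
\|\G\nu\|_{L^q(E,\,g^*d\sigma)}\le\varkappa(E)\int_\Omega g^*\,d\nu,\qquad\nu\in\mathcal M^+(\Omega).
\]
Let $Q(x,r)=\{y\colon r\,G(x,y)>g(x)g^*(y)\}$. Theorem \ref{main} allows us to apply the results of \cite{QV} and \cite{V1}, although $G$ itself may be far from symmetric.

\begin{theorem}\label{sublinear}
Suppose $G_0$ satisfies \eqref{3G} and $L$ is admissible. The following are equivalent.
\begin{enumerate}
\item $\varkappa(\Omega)<\infty$ and $\int g^*d\omega<\infty$.
\item There is $u$ with $\G(u^q\sigma)+\G\omega\le u$ and $0<u<\infty$, $\sigma$-a.e.
\item Equation \eqref{sub} has a solution.
\end{enumerate}
The solution is unique and satisfies, $\sigma$-a.e. and with constants independent of $\sigma$ and $\omega$,
\begin{equation}\label{sub-est}
u(x)\approx g(x)\left[\frac{\G(g^q\sigma)(x)}{g(x)}\right]^{\frac1{1-q}}
+g(x)\int_0^\infty\varkappa(Q(x,r))^{\frac q{1-q}}\,\frac{dr}{r^2}+\G\omega(x).
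\end{equation}
\end{theorem}

The proof of Theorem \ref{main} has three parts. In Sec.~\ref{sec-forms} we show that boundedness and locality of the form imply a commutator estimate, which takes the place of assumptions on the individual coefficients. In Sec.~\ref{sec-pot} we deduce Poincar\'e, John--Nirenberg and Sobolev inequalities for $\mu_{x,r}$ from the quasi-triangle inequality alone. In Sec.~\ref{sec-proof} we carry out Moser's iteration \cite{Mo} with respect to the single measure $\mu_{x,r}$, so that no covering argument is needed. The use of energy measures of cutoff functions in Moser's method goes back to Barlow and Bass \cite{BB}. Theorem \ref{sublinear} is proved in Sec.~\ref{sec-sub}. Sec.~\ref{sec-ex} contains counterexamples, one of which shows that locality is essential.

\section{Background on Green kernels}\label{sec-back}

We use the following standard facts about operators \eqref{L}; see \cite{HH}, \cite{Pi}, \cite{GP}. Weak solutions are locally H\"older continuous, and positive ones satisfy the local Harnack inequality. If $L$ has a positive supersolution in $\Omega$ which is not a solution, then it has a minimal positive Green function $G$, and $G(y,x)$ is that of $L^*$. The function $G$ is continuous in the extended sense and is infinite exactly on the diagonal. Let $0\le\rho\in C_c^\infty(\Omega)$, and let $u$ be a continuous positive supersolution in $\Omega$ or a function $G(\cdot,y)$. Minimality has these consequences.
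\begin{enumerate}
\item[(G1)] $\G\rho/u$ is bounded, and $\G\rho\le u$ if $Lu\ge\rho$.
\item[(G2)] $G(\cdot,z)/u$ is bounded outside every neighborhood of $z$.
\item[(G3)] No positive solution in $\Omega$ is majorized by a multiple of $G(\cdot,z)$.
\end{enumerate}
The space $H$ embeds continuously in $W^{1,2}_{\rm loc}(\Omega)$ (see \cite{PT}). If $\nu\ge0$ is absolutely continuous and $\iint G_0\,d\nu\,d\nu<\infty$, then $\G_0\nu\in H$ and $a_0(\G_0\nu,v)=\int v\,d\nu$ for $v\in H$. Since $n\ge2$, removing a finite set from $\Omega$ does not change $H$.

A quasi-metric $\delta$ with constant $\kappa$ satisfies Ptolemy's inequality (\cite{FNV}, Lemma 2.2),
\begin{equation}\label{ptolemy}
\delta(x,y)\delta(z,w)\le4\kappa^2[\delta(x,z)\delta(y,w)+\delta(y,z)\delta(x,w)].
\end{equation}
Hence every quasi-metrically modifiable kernel satisfies \eqref{3G} with some constant. On the other hand, for symmetric $G$, inequality \eqref{3G} says exactly that each kernel \eqref{naim} is quasi-metric with constant $\kappa$. The next lemma removes the puncture, and so completes the equivalence stated in the Introduction.

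\begin{lemma}\label{global}
Suppose \eqref{qm} holds for some $w$. Then $G(x,y)/(g(x)g^*(y))$ is comparable to a quasi-metric kernel on $\Omega$.
\end{lemma}

\begin{proof}
The constants in this proof need not be structural. The function $\delta(x,y)=[K(x,y)+K(y,x)]^{-1}$ is a quasi-metric on $\Omega\setminus\{w\}$. Fix $o\ne w$ and let $N(x)=1+\delta(x,o)$. If we adjoin a new point at distance $N(x)$ from each $x$, then $\delta$ remains a quasi-metric. By \eqref{ptolemy}, $\delta(x,y)/(N(x)N(y))$ is a quasi-metric. Now
\[
N(x)\approx1+\frac{G(x,w)}{G(x,o)}\approx1+\frac{G(w,x)}{G(o,x)}.
\]
By (G1) and (G2), $g\approx\min\{G(\cdot,w),G(\cdot,o)\}\approx G(\cdot,w)/N$. Likewise $g^*\approx G(w,\cdot)/N$. Thus $g(x)g^*(y)/G(x,y)\approx\delta(x,y)/(N(x)N(y))$. The kernel in the statement therefore satisfies \eqref{qm} off $w$, and by continuity everywhere. It is comparable to its symmetrization, which is quasi-metric.
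\end{proof}

\section{Modified forms and commutator estimates}\label{sec-forms}

No 3G inequality is used in this section. Let $X$ be $\Omega$ minus a finite set, and let $m$ be a positive solution of $L_0m=0$ in $X$. Let $\A=C(X)\cap W^{1,2}_{\rm loc}(X)$, let $\A_c$ consist of its compactly supported elements, and let $\A_c^+$ consist of the nonnegative ones among these. Put
\[
d\Gamma(f,f')=m^2A_0\nabla f\cdot\nabla f'\,dx,\qquad \E(f,f')=\int d\Gamma(f,f'),\qquad \|\xi\|^2=\int m^2A_0\xi\cdot\xi\,dx,
\]
where $\xi$ is a vector field. We abbreviate $\Gamma(f)=\Gamma(f,f)$ and $\E(f)=\|\nabla f\|^2$. Testing the equation for $m$ with $mf^2$ gives $\|mf\|_H=\|\nabla f\|$ for $f\in\A_c$. Hence $D=\{f\colon mf\in H\}$ is the completion of $\A_c$ in the norm $\|\nabla f\|$. As usual for a Dirichlet integral, $f\mapsto f^+$ is continuous on $D$, so $\A_c^+$ is dense in the positive cone of $D$. Moreover,
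\begin{equation}\label{ideal}
f\in W^{1,2}_{\rm loc}(X),\quad \|\nabla f\|<\infty,\quad |f|\le F\in D\quad\Longrightarrow\quad f\in D.
\end{equation}
Indeed, if $F_j\in\A_c^+$ tend to $F$ in $D$, then the functions $\min\{f^\pm,F_j\}$ have compact support, are bounded in $D$, and converge to $f^\pm$ in $L^2_{\rm loc}$.

For $\phi\in W^{1,2}_{\rm loc}(X)$, let $[\phi]$ be the least constant in
\[
\|f\nabla\phi\|\le[\phi]\,\|\nabla f\|,\qquad f\in\A_c .
\]
By Fatou's lemma this inequality extends to $f\in D$. If $\phi\in\A$ is bounded and $[\phi]<\infty$, then multiplication by $\phi$ is continuous on $D$.

Let $\fa(f,f')=a(mf,mf')$. If $f,f'\in\A$ and one of them has compact support, then
\[
\fa(f,f')=\int\big((S+T)\nabla f\cdot\nabla f'+f\,\tilde b\cdot\nabla f'+f'\,\tilde c\cdot\nabla f+\tilde Vff'\big)\,dx .
\]
Here $S$ and $T$ are the symmetric and antisymmetric parts of $m^2A$, while $\tilde b,\tilde c\in L^2_{\rm loc}$ and $\tilde V\in L^1_{\rm loc}$. Under (A2), $\fa$ also extends continuously to $D\times D$. The two definitions agree when both apply, because $H$ embeds in $W^{1,2}_{\rm loc}$. We call $u\in\A$ an $\fa$-\emph{solution} (\emph{supersolution}) if $\fa(u,f)=0$ (respectively $\ge0$) for all $f\in\A_c^+$. Define
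\[
\beta(f,\eta)=\int\big(T\nabla\eta\cdot\nabla f+f\,(\tilde c-\tilde b)\cdot\nabla\eta\big)\,dx,\qquad f\in\A_c,\ \eta\in\A .
\]
The product rule gives, for $u,\eta\in\A$ and $f\in\A_c$,
\begin{equation}\label{comm}
\fa(\eta u,f)-\fa(u,\eta f)=\int S\nabla\eta\cdot(u\nabla f-f\nabla u)\,dx+\beta(uf,\eta).
\end{equation}

We first test the form on oscillating functions, a device used in the study of form boundedness by Maz'ya and Verbitsky \cite{MV}.

\begin{lemma}\label{gauge}
Assume {\rm(A2)}. Then $S\le\Lambda m^2A_0$ a.e., and
\begin{equation}\label{beta1}
|\beta(f^2,\phi)|\le2\Lambda\,\|\nabla f\|\,\|f\nabla\phi\|,\qquad f\in\A_c,\ \phi\in\A .
\end{equation}
If \eqref{coercive} also holds, then $L$ is admissible.
\end{lemma}

\begin{proof}
For $t>0$ let $f_1=f\cos t\phi$ and $f_2=f\sin t\phi$. Direct computation gives
\begin{align*}
\|\nabla f_1\|^2+\|\nabla f_2\|^2&=\|\nabla f\|^2+t^2\|f\nabla\phi\|^2,\\
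\fa(f_1,f_1)+\fa(f_2,f_2)&=\fa(f,f)+t^2\int f^2S\nabla\phi\cdot\nabla\phi\,dx,\\
\fa(f_2,f_1)-\fa(f_1,f_2)&=t\,\beta(f^2,\phi).
\end{align*}
Letting $t\to\infty$ in the first two identities gives $\int f^2S\nabla\phi\cdot\nabla\phi\,dx\le\Lambda\|f\nabla\phi\|^2$. Since $f$ and $\phi$ are arbitrary, $S\le\Lambda m^2A_0$. The first and third identities give $t|\beta(f^2,\phi)|\le\Lambda(\|\nabla f\|^2+t^2\|f\nabla\phi\|^2)$, and optimizing in $t$ proves \eqref{beta1}.

Under \eqref{coercive}, the same limit yields (A1), and the Lax--Milgram lemma yields $\|L^{-1}\|\le\Lambda$. Let $f=m^{-1}L^{-1}\rho$ with $\rho\ge0$. We have $\fa(f^+,f^-)=0$ by approximation from $\A_c$. Hence $0\le\fa(f,f^-)=-\fa(f^-,f^-)$, and $f^-=0$.
\end{proof}

\begin{lemma}\label{commutator}
Assume {\rm(A2)}. Let $u,\eta\in\A$, $u>0$, and $f\in\A_c$. Then, with an absolute constant $C$,
\[
|\beta(uf,\eta)|+|\fa(\eta u,f)-\fa(u,\eta f)|\le C\Lambda\,\|u\nabla\eta\|\,\big(\|\nabla f\|+\|f\nabla\log u\|\big).
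\]
\end{lemma}

\begin{proof}
The integral in \eqref{comm} satisfies this bound because $0\le S\le\Lambda m^2A_0$. To estimate $\beta(uf,\eta)$ we may assume $f\ge0$. Choose $\zeta\in C_c^\infty(1/2,2)$ with $\sum_{j\in\mathbb Z}\zeta(2^{-j}t)^2=1$ for $t>0$. Put
\[
\psi=f/u,\qquad f_j=u\,\psi^{1/2}\zeta(2^{-j}\psi)=f\,\psi^{-1/2}\zeta(2^{-j}\psi).
\]
Then $f_j\in\A_c$ vanishes off $E_j=\{2^{j-1}<\psi<2^{j+1}\}$. On $E_j$ we have $|f_j|\le C2^{j/2}u$ and $f\nabla\log\psi=\nabla f-f\nabla\log u$. Therefore
\begin{gather*}
\|f_j\nabla\eta\|\le C2^{j/2}\|\mathbf 1_{E_j}u\nabla\eta\|,\\
\|\nabla f_j\|\le C2^{-j/2}\big(\|\mathbf 1_{E_j}\nabla f\|+\|\mathbf 1_{E_j}f\nabla\log u\|\big).
\end{gather*}
We have $\sum_{|j|\le N}f_j^2=u^2\theta_N(\psi)$, where the $\theta_N$ are uniformly Lipschitz, $\theta_N(0)=0$, and $\theta_N'\to1$ on $(0,\infty)$. Since $\nabla\psi=0$ a.e. on $\{\psi=0\}$, these sums converge to $uf$ uniformly and in $W^{1,2}$, with supports in that of $f$. So $\beta(uf,\eta)=\sum_j\beta(f_j^2,\eta)$. Each point lies in at most two sets $E_j$, and the claim follows from \eqref{beta1} and the Cauchy--Schwarz inequality.
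\end{proof}

From now on $L$ is admissible. By duality, so is $L^*$. The next estimate is of Moser's logarithmic type; for form bounded potentials in $\R^n$ compare \cite{JMV}.

\begin{lemma}\label{log}
Every positive $\fa$-supersolution $u$ satisfies $[\log u]\le C(\Lambda)$. The operator $L$ has a minimal positive Green function, and $\G\rho=L^{-1}\rho$ for $\rho\in C_c^\infty(\Omega)$. For every absolutely continuous $\nu\ge0$,
\begin{equation}\label{energy}
\iint G\,d\nu\,d\nu\le\Lambda\iint G_0\,d\nu\,d\nu .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi=\log u$, $f\in\A_c$ and $\xi=\nabla f-f\nabla\phi$. Apply \eqref{comm} with $\eta=f/u$. Since $\beta(uf,f/u)=\beta(f,f)-\beta(f^2,\phi)$ and $\fa(u,f^2/u)\ge0$, we get from (A1)
\[
\Lambda^{-1}\|\xi\|^2\le\int S\xi\cdot\xi\,dx\le\fa(f,f)-\beta(f,f)+\beta(f^2,\phi).
\]
By (A2), Lemma \ref{commutator} with $u=1$, and \eqref{beta1}, the right side is at most $C\Lambda\|\nabla f\|(\|\nabla f\|+\|\xi\|)$. Hence $\|\xi\|\le C\|\nabla f\|$, which proves the first claim.

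If $0\le\rho\in C_c^\infty(\Omega)$, $\rho\neq0$, then $L^{-1}\rho$ is a positive supersolution of $L$ and is not a solution. So $G$ exists. By (G1), $u=\G\rho/m$ is majorized by $F=L^{-1}\rho/m\in D$. Thus $\|\nabla u\|\le\|F\nabla\log u\|<\infty$, and $u\in D$ by \eqref{ideal}. Since $L$ is injective on $H$, $\G\rho=L^{-1}\rho$. Now (A3) gives \eqref{energy} for smooth compactly supported densities. The general case follows by mollification and monotone convergence.
\end{proof}

The last lemma of this section replaces Caccioppoli's inequality in the absence of coercivity.

\begin{lemma}\label{cacc}
Let $u,\eta\in\A$, $u>0$, $\eta u\in D$, and suppose $\fa(u,\eta f)\le0$ for all $f\in\A_c^+$. Then for every positive functional $\ell\in D^*$,
\begin{equation}\label{cacc1}
\ell(\eta u)\le C(\Lambda)\,(1+[\log u])\,\|u\nabla\eta\|\,\|\ell\|_{D^*}.
\end{equation}
If $\fa(u,\eta f)=0$ for all $f\in\A_c$, then
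\begin{equation}\label{cacc2}
\|\nabla(\eta u)\|\le C(\Lambda)\,(1+[\log u])\,\|u\nabla\eta\| .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{commutator} and density,
\[
\fa(\eta u,f)\le C\Lambda(1+[\log u])\|u\nabla\eta\|\,\|\nabla f\|,\qquad 0\le f\in D .
\]
By (A3) there is $f\in D$ with $\fa(\cdot,f)=\ell$ and $\|\nabla f\|\le\Lambda\|\ell\|_{D^*}$. It is nonnegative, since $\int mf\rho\,dx=\ell(L^{-1}\rho/m)\ge0$ for all test functions $\rho\ge0$. This proves \eqref{cacc1}. In the second case the displayed bound holds for all $f\in D$. So \eqref{cacc1} holds for all $\ell\in D^*$, which is \eqref{cacc2}.
\end{proof}

\section{Potential theory on quasi-metric balls}\label{sec-pot}

In this section and the next we treat two cases together.
\begin{enumerate}
\item[(I)] $G_0$ satisfies \eqref{3G}, $\Omega'=\Omega\setminus\{w\}$ and $m=G_0(\cdot,w)$.
\item[(II)] The hypotheses of Theorem \ref{green}(2) hold, $\Omega'=\Omega$ and $m=1$.
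\end{enumerate}
In both cases we use \eqref{def-d} and \eqref{def-mu}, and $d$ is a continuous quasi-metric on $\Omega'$ with constant $\kappa\ge1$. We take $X=\Omega'$, or $\Omega'$ minus one point; this choice does not affect $D$. Constants $C$ are structural unless stated otherwise.

Write $\kk\mu=\int k(\cdot,y)\,d\mu(y)$. If $\mu\ge0$ is absolutely continuous and $\int\kk\mu\,d\mu<\infty$, then
\begin{equation}\label{repr}
\kk\mu\in D,\qquad\E(\kk\mu,f)=\int f\,d\mu\quad(f\in D).
\end{equation}
Multiplying $m$ by a constant multiplies $d$ and $\Gamma$ by the same factor, and leaves $[\,\cdot\,]$ unchanged. We use this to normalize a radius to $1$. Define the cutoff
\[
\eta_{x,r}=\min\{1,(rk_x-1)^+\}\in\A .
\]
It equals $1$ on $B(x,r/2)$, vanishes off $B(x,r)$, and satisfies $\Gamma(\eta_{x,r})=r\mu_{x,r}$.

\begin{lemma}\label{flux}
The measure $\mu_{x,r}$ is a probability measure, and a.e.
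\[
\kk\mu_{x,r}=U_{x,r}:=r\int_{1/r}^{2/r}\min\{k_x,t\}\,dt .
\]
In particular, $\min\{k_x,1/r\}\le U_{x,r}\le\min\{k_x,2/r\}$.
\end{lemma}

\begin{proof}
We recall why $f=\min\{k_x,t\}$ lies in $D$ and has $\E(f)=t$. Let $U_j=\kk\rho_j$, where $\rho_j$ are smooth probability densities with supports shrinking to $x$. By local regularity, $U_j/k_x\to1$ uniformly outside each neighborhood of $x$. For large $j$ we have $U_j>t$ on the support of $\rho_j$, so \eqref{repr} gives $\E(\min\{U_j,t\})=t$. Hence $f\in D$ and $\E(f)\le t$. For $t'>t$ and large $j$,
\[
t=\E(f,U_j)=\E(f,\min\{U_j,t'\})\le(t'\E(f))^{1/2}.
\]
Thus $\E(f)=t$. It follows that $\mu_{x,r}$ has mass $1$, and that $U_{x,r}\in D$.

We have $\nabla U_{x,r}=(1-\eta_{x,r})\nabla k_x$, and $k_x$ is $\E$-harmonic off $x$. Testing its equation with $(1-\eta_{x,r})f'$, $f'\in\A_c$, gives $\E(U_{x,r},f')=\int f'd\mu_{x,r}$. This extends to $f'\in D$, and the choice $f'=\kk\rho$ shows that $U_{x,r}=\kk\mu_{x,r}$ a.e.
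\end{proof}

\begin{lemma}\label{poincare}
Let $\mu$ be an absolutely continuous probability measure carried by a set of $d$-diameter at most $R$, with $U=\kk\mu$ bounded. Let $f\in W^{1,2}_{\rm loc}(X)$ be bounded, with $\|U\nabla f\|<\infty$. Then $Uf\in D$, and
\begin{gather}
\|\nabla(Uf)\|^2=\|U\nabla f\|^2+\int Uf^2d\mu,\label{gs}\\
\int f^2d\mu-\Big(\int f\,d\mu\Big)^2\le R\,\|U\nabla f\|^2.\label{poin}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{ideal}, $Uf$ and $Uf^2$ belong to $D$. The identity $\Gamma(Uf)=U^2\Gamma(f)+\Gamma(U,Uf^2)$ and \eqref{repr} give \eqref{gs}. Expanding $\E(Uf-\kk(f\mu))\ge0$ by means of \eqref{repr} and \eqref{gs}, we find
\[
\|U\nabla f\|^2\ge\int Uf^2d\mu-\int f\,\kk(f\mu)\,d\mu=\frac12\iint k(x,y)(f(x)-f(y))^2d\mu(x)\,d\mu(y).
\]
Since $k\ge1/R$ almost everywhere for $\mu\times\mu$, \eqref{poin} follows.
\end{proof}

We pass from \eqref{poin} to exponential integrability by the method of Aida and Stroock \cite{AS}.

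\begin{lemma}\label{JN}
Let $\mu$ be as in Lemma \ref{poincare}, with $U\le M/R$ and $M\ge1$. If $[\phi]\le1$, then $\phi\in L^1(\mu)$ and
\[
\int\exp\Big(M^{-1/2}\Big|\phi-\int\phi\,d\mu\Big|\Big)\,d\mu\le2e .
\]
\end{lemma}

\begin{proof}
Suppose first that $\phi$ is bounded. Let $|t|\le M^{-1/2}$, $Z(t)=\int e^{t\phi}d\mu$ and $f=e^{t\phi/2}$. The quantity $I=\|U\nabla f\|^2$ is finite, because $U\in D$. By \eqref{gs},
\[
I=\frac{t^2}4\|Uf\nabla\phi\|^2\le\frac{t^2}4\Big(I+\frac MR\,Z(t)\Big).
\]
So $RI\le\frac13Mt^2Z(t)$, and \eqref{poin} gives $(1-\frac13Mt^2)Z(t)\le Z(t/2)^2$. Therefore
\[
\log Z(t)\le\tfrac12Mt^2+2\log Z(t/2).
\]
Iteration gives $\log Z(t)\le Mt^2+t\int\phi\,d\mu$, and we take $t=\pm M^{-1/2}$.

In general, apply this to the truncations of $\phi$. Since $\phi$ is finite a.e., the inequality forces their means to stay bounded. The truncations are then uniformly integrable, and Fatou's lemma applies.
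\end{proof}

Let $u>0$ and $[\log u]\le C$. By Lemmas \ref{flux} and \ref{JN}, there is a structural $s\in(0,1]$ such that
\begin{equation}\label{moments}
\int\big(u/\av u_{x,r}\big)^{\pm s}\,d\mu_{x,r}\le2e .
\end{equation}
Applying Lemma \ref{JN} to $\frac12(\mu_{x,r}+\mu_{y,r'})$, we also get
\begin{equation}\label{means}
\av u_{x,r}\approx\av u_{y,r'}\qquad\text{if } d(x,y)\le Nr,\quad N^{-1}\le r'/r\le N,
\end{equation}
with constants that depend in addition on $N$.

The next lemma supplies the gain of integrability for Moser's iteration. Its proof is a self-improvement argument in the spirit of Widman \cite{W} and Gehring \cite{Ge}, carried out on level sets of the Green function.

\begin{lemma}\label{sobolev}
Let $\epsilon=1/(6\kappa+2)$ and $p=2+2\epsilon$. Then
\[
\|f\|_{L^p(\mu_{x,r})}\le C\,r^{-1/2}\,\|\nabla f\|,\qquad f\in D .
\]
In particular, $[\eta_{x,r}]\le C$.
\end{lemma}

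\begin{proof}
Let $r=1$, $N=4\kappa$, $u=U_{x,1/N}$ and $\lambda=\Gamma(u)$. Since $u=k_x$ where $k_x\le N$, we have $\mu_{x,1}\le\lambda$. Also $\lambda(X)=\E(u)\le2N$.

Fix $y$ with $d(x,y)>1/2$. The balls $B(x,1/N)$ and $B(y,1/N)$ are disjoint. For $t'>t\ge N$, the bounded function $\psi=U_{y,1/t'}-U_{y,1/t}\in D$ is nonnegative and vanishes off $B(y,1/N)$. Let $\gamma=\int u\,d\mu_{y,1/t}$. By \eqref{ideal}, the functions $(u-\gamma)\psi$ and $u^2-2\gamma u$ lie in $D$, and by \eqref{repr},
\[
\E(u,(u-\gamma)\psi)=\int(u-\gamma)\psi\,d\mu_{x,1/N}=0 .
\]
The product rule, \eqref{repr} and \eqref{poin} now give
\begin{align*}
2\int\psi\,d\lambda=-\E(u^2-2\gamma u,\psi)&=\int(u-\gamma)^2d\mu_{y,1/t}-\int(u-\gamma)^2d\mu_{y,1/t'}\\
&\le\frac{2\kappa}t\int\min\{k_y,2t\}^2\,d\lambda .
\end{align*}
As $t'\to\infty$, $\psi$ increases to $k_y-U_{y,1/t}\ge(k_y-2t)^+$. Writing $t$ for $2t$, we obtain
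\begin{equation}\label{hole}
\int(k_y-t)^+d\lambda\le\frac{2\kappa}t\int\min\{k_y,t\}^2\,d\lambda,\qquad t\ge t_0:=2N .
\end{equation}
The choice $t=t_0$ shows that $\int k_y\,d\lambda\le C$.

For $R>t_0$, $\tau\ge0$ and $\theta=\min\{\tau,R\}$, elementary integration gives
\begin{gather*}
\int_{t_0}^R(\tau-t)^+t^{\epsilon-1}dt\ge(\epsilon^{-1}-1)\,\tau\theta^\epsilon-\epsilon^{-1}t_0^\epsilon\,\tau,\\
\int_{t_0}^R\min\{\tau,t\}^2t^{\epsilon-2}dt\le3\,\tau\theta^\epsilon .
\end{gather*}
Multiply \eqref{hole} by $t^{\epsilon-1}$ and integrate over $(t_0,R)$. Since $\epsilon^{-1}-1-6\kappa=1$ and all terms are finite,
\[
\int k_y\min\{k_y,R\}^\epsilon\,d\lambda\le\epsilon^{-1}t_0^\epsilon\int k_y\,d\lambda\le C .
\]
Letting $R\to\infty$, we find that $\int k_y^{1+\epsilon}d\mu\le C$ for $\mu$-a.e. $y$, where $\mu=\mu_{x,1}$. By Young's inequality for symmetric kernels, $F\mapsto\kk(F\mu)$ maps $L^{p'}(\mu)$ to $L^p(\mu)$ with norm at most $C$. For bounded $F\ge0$, \eqref{repr} then yields
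\[
\Big|\int fF\,d\mu\Big|\le\|\nabla f\|\Big(\int F\,\kk(F\mu)\,d\mu\Big)^{1/2}\le C\|\nabla f\|\,\|F\|_{L^{p'}(\mu)} .
\]
The lemma follows by duality.
\end{proof}

\section{Proof of the stability theorems}\label{sec-proof}

In case (I) let $h$ and $h^*$ be as in Theorem \ref{green}(1). In case (II) let $h=h^*=1$. Then $h$ is a positive $\fa$-solution in $\Omega'$, and
\begin{equation}\label{major}
\text{on each ball $B(x,r)$, $h$ is majorized by some $0\le F\in D$.}
\end{equation}
In case (II) take $F=rU_{x,r}$. In case (I) the ball misses a neighborhood of $w$, because $k_x\to0$ at $w$. So a multiple of $\G\rho_0/m$ serves, by (G2) and Lemma \ref{log}. Every statement about $L$ and $h$ in this section also holds for $L^*$ and $h^*$.

\subsection{Estimates for quotients of solutions}

\begin{lemma}\label{moser}
For $x\in\Omega'$ and $r>0$ we have $\eta_{x,r}h\in D$ and
\begin{equation}\label{h-est}
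\|h\|_{L^p(\mu_{x,r})}+r^{-1/2}\|\nabla(\eta_{x,r}h)\|\le C\av h_{x,r}.
\end{equation}
Let $u$ be a positive $\fa$-solution in $X$. Then on $B(x,r/2)\cap X$:
\begin{enumerate}
\item $u/h\ge C^{-1}\av{u/h}_{x,r}$;
\item $u/h\le C\av{u/h}_{x,r}$, provided $u/h$ is bounded on $B(x,r)\cap X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=1$, $\mu=\mu_{x,1}$ and $E_\alpha=\{k_x>\alpha\}\cap X$. Put $v=h/(u+\theta h)$ with $\theta>0$ to prove (1), and $v=u/h$ to prove (2). In both cases $v$ is bounded on $E_1$, and $[\log v]+[\log h]\le C$ by Lemma \ref{log}.

\emph{Step 1: the basic inequality.} Let $j=0$ or $j\ge1$. Then $v^j=\Phi(\psi)$, where $\psi=u/h$ and $\Phi$ is smooth and convex on $(0,\infty)$. For $f\in\A_c^+$ the chain rule gives
\begin{multline*}
\fa(h\Phi(\psi),f)=\fa\big(u,\Phi'(\psi)f\big)+\fa\big(h,(\Phi(\psi)-\psi\Phi'(\psi))f\big)\\
-\int hf\,\Phi''(\psi)\,S\nabla\psi\cdot\nabla\psi\,dx\le0 .
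\end{multline*}
For $1\le\alpha<\alpha'\le2$ let $\eta=\min\{1,(k_x-\alpha)^+/(\alpha'-\alpha)\}$. Then $\Gamma(\eta)\le(\alpha'-\alpha)^{-2}\mathbf 1_{E_\alpha}\mu$, so $[\eta]<\infty$. By \eqref{major}, $hv^j\le F$ on $E_1$ for some $0\le F\in D$. Hence
\[
\|\nabla(\eta hv^j)\|\le\|F\nabla\eta\|+\|F\nabla\log(hv^j)\|<\infty,
\]
and $\eta hv^j\in D$ by \eqref{ideal}. Lemma \ref{cacc} gives, for positive $\ell\in D^*$,
\begin{equation}\label{basic0}
\ell(\eta hv^j)\le\frac{C(1+j)}{\alpha'-\alpha}\,\|hv^j\|_{L^2(E_\alpha,\mu)}\,\|\ell\|_{D^*}.
\end{equation}
Taking for $\ell$ the nonnegative elements of $L^{p'}(\mu)$ and using Lemma \ref{sobolev}, we get
\begin{equation}\label{basic}
\|hv^j\|_{L^p(E_{\alpha'},\mu)}\le\frac{C(1+j)}{\alpha'-\alpha}\,\|hv^j\|_{L^2(E_\alpha,\mu)} .
\end{equation}
Note that $hv^j\in L^p(\mu)$, since $F\in L^p(\mu)$.

We shall twice use the following standard fact, valid for any finite measure. Let $2<P\le\infty$ and $f\in L^P(E_1)$, and suppose $\|f\|_{L^P(E_{\alpha'})}\le C(\alpha'-\alpha)^{-\gamma}\|f\|_{L^2(E_\alpha)}$ for all $1\le\alpha<\alpha'\le2$. Then
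\begin{equation}\label{self}
\|f\|_{L^P(E_{3/2})}\le C_\tau\|f\|_{L^\tau(E_1)},\qquad0<\tau\le2 .
\end{equation}
Indeed, by the inequalities of H\"older and Young, $\|f\|_{L^P(E_{\alpha'})}$ is at most $\frac12\|f\|_{L^P(E_\alpha)}+C_\tau(\alpha'-\alpha)^{-\gamma'}\|f\|_{L^\tau(E_1)}$. The first term is removed by iteration (\cite{Gi}, Lemma 6.1).

\emph{Step 2: proof of \eqref{h-est}.} By \eqref{basic} with $j=0$, \eqref{self} and \eqref{moments}, we have $\|h\|_{L^p(E_{3/2},\mu)}\le C\av h_{x,1}$. Take $\eta$ with $\alpha=3/2$ and $\alpha'=2$. Then \eqref{cacc2} gives $\|\nabla(\eta h)\|\le C\av h_{x,1}$. Since $\eta=1$ on $B(x,1/2)$, Lemma \ref{sobolev} and \eqref{means} give
\[
\|h\|_{L^p(\mu_{x,1/2})}\le C\av h_{x,1/2}.
\]
By scaling, the same bound holds for every radius. The second term in \eqref{h-est} is then estimated by \eqref{cacc2}.

\emph{Step 3: the iteration.} Multiplying $u$ and $h$ by one constant, we may assume $\av h_{x,1}=1$. Let $d\nu=h^2d\mu$, and define $\chi\in(1,p/2)$ by $2(\chi-1)=s(1-2\chi/p)$. H\"older's inequality gives
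\[
\int_{E_{\alpha'}}v^{2j\chi}d\nu=\int_{E_{\alpha'}}(hv^j)^{2\chi}h^{-2(\chi-1)}d\mu\le\|hv^j\|_{L^p(E_{\alpha'},\mu)}^{2\chi}\Big(\int h^{-s}d\mu\Big)^{1-2\chi/p}.
\]
By \eqref{moments} and \eqref{basic},
\[
\|v\|_{L^{2j\chi}(E_{\alpha'},\nu)}\le\Big(\frac{Cj}{\alpha'-\alpha}\Big)^{1/j}\|v\|_{L^{2j}(E_\alpha,\nu)},\qquad j\ge1 .
\]
We iterate with $j=\chi^i$ and the levels $\alpha'-2^{-i}(\alpha'-\alpha)$, $i\ge0$, to obtain
\[
\|v\|_{L^\infty(E_{\alpha'},\nu)}\le C(\alpha'-\alpha)^{-\chi/(\chi-1)}\|v\|_{L^2(E_\alpha,\nu)} .
\]
Apply \eqref{self} with $\tau=s(1-2/p)$, then H\"older's inequality, \eqref{h-est} and \eqref{moments}:
\[
\|v\|_{L^\infty(E_{3/2},\mu)}\le C\|v\|_{L^\tau(\nu)}\le C\|h\|_{L^p(\mu)}^{2/\tau}\|v\|_{L^s(\mu)}\le C\av v_{x,1}.
\]

\emph{Step 4: from the annulus to the ball.} Let $0\le\rho\in C_c^\infty(E_2)$. Use \eqref{basic0} with $\alpha=3/2$, $\alpha'=2$ and $\ell(f)=\int f\rho\,dx$. This gives
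\[
\int hv^j\rho\,dx\le C_\rho(1+j)\,\|v\|^j_{L^\infty(E_{3/2},\mu)},
\]
with $C_\rho$ independent of $j$. Take $j$-th roots and let $j\to\infty$. Since $v$ is continuous and $\rho$ is arbitrary, $v\le C\av v_{x,1}$ on $E_2=B(x,1/2)\cap X$. This proves (2). For (1), note that $\av v_{x,1}\le\av{h/u}_{x,1}$ and let $\theta\to0$.
\end{proof}

\subsection{Bilateral estimates}

Put
\[
K(x,y)=\frac{G(x,y)}{m(x)h(x)\,m(y)h^*(y)},\qquad x,y\in\Omega' .
\]
This is the kernel \eqref{naim} in case (I), and $K=G$ in case (II).

\begin{prop}\label{key}
{\rm(1)} If $d(y,z)\le N\,d(x,z)$, then
\[
K(x,z)\le C_NK(y,z)\quad\text{and}\quad K(z,x)\le C_NK(z,y),
\]
where $C_N$ depends only on $N,\kappa,\Lambda$.

{\rm(2)} If $r=d(x,y)>0$, then $1/K(x,y)\approx r\,\av h_{x,r}\av{h^*}_{x,r}$.
\end{prop}

\begin{proof}
(1) We may assume $x,y\ne z$. Let $r=d(x,z)$, $X=\Omega'\setminus\{z\}$ and $u=G(\cdot,z)/m$. The ball $B(x,r/2)$ misses a neighborhood of $z$, so $u/h$ is bounded there by (G2). If $R=4\kappa(1+N)r$, then $y\in B(x,R/2)$. By Lemma \ref{moser} and \eqref{means},
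\[
(u/h)(x)\le C\av{u/h}_{x,r/2}\le C_N\av{u/h}_{x,R}\le C_N\,(u/h)(y).
\]
This is the first inequality. The second is the same statement for $L^*$.

(2) Let $X=\Omega'$, $\mu=\mu_{x,r}$, and $E=\{r/2<d(x,\cdot)<r\}$. For $x',y'\in E$ we have $d(x,y')\le d(x,y)$ and $d(x',y')\le4\kappa\,d(x,y')$. So (1) gives $K(x,y)\le CK(x,y')\le CK(x',y')$. By Jensen's inequality and \eqref{energy} with $d\nu=m^{-1}d\mu$,
\begin{align*}
K(x,y)\av h_{x,r}\av{h^*}_{x,r}&\le C\iint K(x',y')h(x')h^*(y')\,d\mu(x')\,d\mu(y')\\
&\le C\iint k\,d\mu\,d\mu\le\frac Cr .
\end{align*}

For the opposite bound, choose $0\le\rho\in C_c^\infty(B(x,r/(4\kappa)))$ with $\int mh\rho\,dx=1$. Let $\psi=\G^*\rho/m$. By Lemma \ref{log} for $L^*$, we have $\psi\in D$, $[\log\psi]\le C$, and $\fa(f,\psi)=\int mf\rho\,dx$ for $f\in D$. If $z\in E$ and $\rho(x')>0$, then $d(x',z)\ge r/(4\kappa)$, so (1) gives $K(x',z)\le CK(x,z)\le CK(x,y)$. Hence
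\begin{equation}\label{psi}
\psi(z)=h^*(z)\int K(x',z)\,(mh\rho)(x')\,dx'\le CK(x,y)\,h^*(z),\qquad z\in E .
\end{equation}

Let $\eta=\eta_{x,4r}$ and $\zeta=\eta_{x,r}$. Since $\eta=1$ near the support of $\zeta$, we have $\fa(\eta h,\zeta f)=\fa(h,\zeta f)=0$ for $f\in\A_c$. Multiplication by $\zeta$ is continuous on $D$, so $\fa(\eta h,\zeta\psi)=0$. Therefore
\[
1=\fa(\eta h,\psi)=\fa(\eta h,(1-\zeta)\psi)\le\Lambda\,\|\nabla(\eta h)\|\,\|\nabla((1-\zeta)\psi)\| .
\]
By \eqref{h-est} and \eqref{means}, the first norm is at most $Cr^{1/2}\av h_{x,r}$. Since $(1-\zeta)\rho=0$, estimate \eqref{cacc2} for $L^*$ applies to $\psi$ with the cutoff $1-\zeta$. Together with \eqref{psi} and \eqref{h-est} for $h^*$, it gives
\[
\|\nabla((1-\zeta)\psi)\|\le Cr^{1/2}\|\psi\|_{L^2(\mu)}\le Cr^{1/2}K(x,y)\av{h^*}_{x,r}.
\]
Thus $1\le Cr\,K(x,y)\av h_{x,r}\av{h^*}_{x,r}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{green}]
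The two parts of Theorem \ref{green} are Proposition \ref{key}(2) in cases (I) and (II). The first inequality in \eqref{qm} follows from that proposition and \eqref{means}. For the second, note that $d(x,y)\le2\kappa\,d(x,z)$ or $d(x,y)\le2\kappa\,d(z,y)$. By Proposition \ref{key}(1),
\[
\min\{K(x,z),K(z,y)\}\le CK(x,y).
\]
Finally, a symmetric operator whose form is comparable to that of $L_0$ is admissible, by Lemma \ref{gauge}. So the last statement of Theorem \ref{main} follows from \eqref{ptolemy} and Lemma \ref{global}.
\end{proof}

\subsection{The Martin boundary}

\begin{proof}[Proof of Theorem \ref{martin}]
(1) If $d(x,y)<r$ and $d(x,z)\ge2\kappa r$, then $d(y,z)\approx d(x,z)$. By Proposition \ref{key}(1), $G(y,z)/G(y,w)\approx G(x,z)/G(x,w)$. This is trivially true for $z=w$ as well. Now integrate against $\nu$.

(2) Let $\delta=1/K$. We first compare $\delta$ with $d$. Let $P(r)=r\av h_{x,r}^2$ and $r_i=2^{-i}r$. We have $\sum_ir_i\mu_{x,r_i}\le4\,\Gamma(\log k_x)$, and $[\log k_x]\le C$ by Lemma \ref{log} for $L_0$. By Jensen's inequality and \eqref{h-est},
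\[
\sum_{i\ge1}P(r_i)\le4\,\|\eta_{x,r}h\,\nabla\log k_x\|^2\le CP(r).
\]
Since this holds for all $r$, the tails of the series decay geometrically, and $P(r_i)\le C2^{-\gamma i}P(r)$ for some structural $\gamma>0$. By \eqref{means}, also $P(r_i)\ge C^{-i}P(r)$. The same is true for $h^*$. By Proposition \ref{key}(2) and \eqref{means}, on every $d$-bounded set $E$,
\begin{equation}\label{holder}
C_E^{-1}d^{\,\gamma'}\le\delta\le C_E\,d^{\,\gamma}
\end{equation}
for some structural $\gamma'$.

Let $(y_j)$ leave every compact subset of $\Omega$. By (G2) for $L_0$, it is eventually $d$-bounded. So by \eqref{holder} it is $\delta$-Cauchy if and only if it is $d$-Cauchy. We shall show that it converges in the Martin compactification of $L$ if and only if it is $\delta$-Cauchy. The same then holds for $L^*$ and $L_0$. The three compactifications are metrizable and have the same convergent sequences from $\Omega$, so they coincide. The remaining argument follows the usual pattern (compare \cite{An}, \cite{Ai}).

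By \eqref{qm} there is a metric $\varrho$ on $\Omega'$ with $\delta\approx\varrho^N$ for some $N>0$ (see \cite{FNV}, Sec.~2). Suppose $y_j$ converges to a Martin boundary point $\xi$, with Martin function
\[
M_\xi(x)=\lim_j\frac{G(x,y_j)}{G(w,y_j)}=G(x,w)\lim_j\frac1{\delta(x,y_j)} .
\]
By (G3), $\inf_x\lim_j\delta(x,y_j)=0$. Hence $(y_j)$ is Cauchy. Its limit $\pi(\xi)$ in the $\varrho$-completion depends only on $\xi$, as is seen by interlacing two sequences. Moreover,
\begin{equation}\label{mk}
M_\xi(x)\approx G(x,w)\,\varrho(x,\pi(\xi))^{-N}.
\end{equation}
Applying \eqref{mk} at a fixed point $x$ close to $\pi(\xi)$ shows that $\pi$ is continuous.

By Martin's theorem, $M_\xi=\int M_{\xi'}\,d\nu(\xi')$ with a probability measure $\nu$ carried by the minimal points. Suppose $\xi_1$ is in the support of $\nu$ and $\varrho(\pi(\xi_1),\pi(\xi))=3t>0$. Let $u$ be the part of this integral over the set where $\varrho(\pi(\xi'),\pi(\xi_1))<t$. Then $u$ is a positive solution in $\Omega$. If $\varrho(x,\pi(\xi_1))\ge2t$, then \eqref{mk} gives $u(x)\le Ct^{-N}G(x,w)$. Otherwise $\varrho(x,\pi(\xi))\ge t$, and the same bound follows from $u\le M_\xi$. This contradicts (G3).

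Thus the fibre $\pi^{-1}(\pi(\xi))$ contains a minimal point. By \eqref{mk}, all Martin functions in this fibre are comparable, and they all equal $1$ at $w$. So they coincide. Hence $\xi$ is minimal and $\pi$ is injective. In particular, a Cauchy sequence leaving every compact set has only one Martin limit point, and so converges.
\end{proof}

\section{Sublinear equations}\label{sec-sub}

We use two known results. Let $J$ be a positive lower semicontinuous kernel on $\Omega$, with potential operator $\mathbf J$, and let $0\ne\hat\sigma\in\mathcal M^+(\Omega)$. Let $\varkappa_J(E)$ be the least constant in $\|\mathbf J\nu\|_{L^q(E,\hat\sigma)}\le\varkappa_J(E)\,\nu(\Omega)$.

\smallskip
(i) (\cite{QV}, Theorem 1.1 and Lemma 3.5.) Suppose $J$ is comparable to a quasi-metric kernel, so that it is quasi-symmetric and satisfies the weak maximum principle. Then $\varkappa_J(\Omega)<\infty$ if and only if $v\ge\mathbf J(v^q\hat\sigma)$ for some positive $v\in L^q(\hat\sigma)$. In that case there is such a $v$ with equality.

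\smallskip
(ii) (\cite{V1}; see \cite{V2}, Theorem 3.1.) Suppose $J$ is quasi-metric, $\hat\omega\in\mathcal M^+(\Omega)$, and
\[
W(x)=(\mathbf J\hat\sigma(x))^{\frac1{1-q}}+\int_0^\infty\varkappa_J(\{J(x,\cdot)>1/r\})^{\frac q{1-q}}\,\frac{dr}{r^2}+\mathbf J\hat\omega(x).
\]
If $0<v<\infty$ and $v\ge\mathbf J(v^q\hat\sigma)+\mathbf J\hat\omega$, then $v\ge C^{-1}W$. If $0\le v\le\mathbf J(v^q\hat\sigma)+\mathbf J\hat\omega<\infty$, then $v\le CW$. All relations are meant $\hat\sigma$-a.e., and $C$ depends only on $q$ and the quasi-metric constant.

\begin{proof}[Proof of Theorem \ref{sublinear}]
Let $J(x,y)=G(x,y)/(g(x)g^*(y))$. By Theorem \ref{main} and Lemma \ref{global}, $J_0\le J\le C_0J_0$ for some quasi-metric kernel $J_0$. Put $v=u/g$, $d\hat\sigma=g^qg^*d\sigma$ and $d\hat\omega=g^*d\omega$. Then $\varkappa=\varkappa_J$, and \eqref{sub} becomes $v=\mathbf J(v^q\hat\sigma)+\mathbf J\hat\omega$.

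Clearly (3) implies (2). Assume (2), and pick a point $x$ where the inequality holds with $u(x)<\infty$. By (G1) for $L^*$, $J(x,\cdot)$ is bounded below by a positive constant. So $v\in L^q(\hat\sigma)$ and $\hat\omega(\Omega)<\infty$, and (i) gives (1).

Assume (1), and let $v_0$ be the solution of the homogeneous equation given by (i). The functions $v_{j+1}=\mathbf J(v_j^q\hat\sigma)+\mathbf J\hat\omega$ increase, and
\[
\|v_{j+1}\|_{L^q(\hat\sigma)}\le\varkappa(\Omega)\big(\|v_j\|^q_{L^q(\hat\sigma)}+\hat\omega(\Omega)\big).
\]
Since $q<1$, they are bounded in $L^q(\hat\sigma)$, and their limit is a solution. This proves (3).

Any solution $v$ is a supersolution for $J_0$ and a subsolution for $C_0J_0$. Replacing the kernel by a comparable one changes $W$ by a bounded factor, so (ii) gives \eqref{sub-est}. In particular, two solutions satisfy $u_1\le Cu_2$ with some $C\ge1$. Inserting this into \eqref{sub} repeatedly gives $u_1\le C^{q^j}u_2$ for all $j$. Hence $u_1\le u_2$, and by symmetry $u_1=u_2$.
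\end{proof}

\section{The role of the hypotheses: counterexamples}\label{sec-ex}

In these examples $L_0=-\Delta$ in dimension $3$, so $G_0(x,y)=(4\pi|x-y|)^{-1}$.

\begin{remark}
Coercivity without {\rm(A2)} does not imply \eqref{3G}.
\end{remark}

Take $L=-\Delta+1$ on $\R^3$, for which $G(x,y)=e^{-|x-y|}G_0(x,y)$. Let $xy$ and $zw$ be the diagonals of a square of side $R$. Then \eqref{3G} requires $\kappa\ge e^{2(\sqrt2-1)R}$ for every $R$.

\begin{remark}
The constants in \eqref{bilateral} must depend on $\|L^{-1}\|$.
\end{remark}

On $\R^3\setminus\{0\}$ take $L=-\Delta-t|x|^{-2}$ with $0<t<1/4$. By Hardy's inequality these operators are admissible, and (A1), (A2) hold with $\Lambda=1$. Fix $w$ and $x$, and fix $y$ close to $x$. By the local Harnack inequality, the right side of \eqref{bilateral} is bounded uniformly in $t$. The left side tends to infinity as $t\uparrow1/4$, because the limiting operator has no positive Green function.

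\begin{remark}
Theorem \ref{main} fails for nonlocal forms, even for symmetric rank one perturbations of the Dirichlet integral with positive Green kernel.
\end{remark}

For large $R$, let $\nu$ be the sum of the normalized Lebesgue measures on the unit balls centered at $0$ and $Re_1$. Put $U=\G_0\nu$ and $E=\int U\,d\nu\approx1$. The form
\[
a(u,v)=\int\nabla u\cdot\nabla v\,dx-\frac1{2E}\int u\,d\nu\int v\,d\nu
\]
satisfies $\frac12\|u\|_H^2\le a(u,u)\le\|u\|_H^2$. Its inverse has the kernel
\[
G(x,y)=G_0(x,y)+E^{-1}U(x)U(y).
\]
Take $x=\sqrt R\,e_2$, $y=Re_1+\sqrt R\,e_2$, $z=0$ and $w=Re_3$. Then $G(x,z)\approx G(y,z)\approx R^{-1/2}$, and the other four values in \eqref{3G} are comparable to $R^{-1}$. So the constant in \eqref{3G} is at least a fixed multiple of $R^{1/2}$, although the bounds on the form do not depend on $R$.

\end{document}
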